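\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\let\ge=\geqslant
\let\le=\leqslant

\theoremstyle{plain}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CE}{\overline{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UD}{\mathbb{D}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\di}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Parameter spaces for the Extended $\lambda$-Lemma]
{Balls, polydisks, bordered surfaces,\\ and the Extended $\lambda$-Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

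\begin{abstract}
In 1991, Z.~S{\l}odkowski [Proc. Amer. Math. Soc. \textbf{111}] proved that every holomorphic
motion parametrized by the unit disk extends to a holomorphic motion of the whole plane. We
determine which smoothly bounded parameter spaces can replace the disk, once the topological
obstruction (monodromy) is excluded. A bordered Riemann surface, or a bounded domain in~$\C^n$
with $C^2$ boundary, can do so if and only if it is biholomorphic to a plane domain. In
particular, the theorem fails over the ball of~$\C^2$, already for an explicit family of
conformal mappings. It also fails over every bordered surface of positive genus, contrary to
published statements. A further explicit example shows that it fails over the bidisk.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A holomorphic motion is a family of injections of a plane set that depends holomorphically on a
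parameter. When the parameter runs over the unit disk $\UD:=\{z\colon|z|<1\}$, the Extended
$\lambda$-Lemma of S{\l}odkowski~\cite{Slodkowski}, which completed the work
of~\cite{MSS,BersRoyden}, extends the injections to quasiconformal automorphisms of the plane and
keeps the dependence on the parameter holomorphic. This makes it a basic source of
q.c.-extensions. Gumenyuk and Prause~\cite{GP}, for instance, derive from it the
q.c.-extendibility of general Loewner chains under Becker's condition~\cite{Becker}. They also
observe that, for radial chains, Becker's explicit extension is one of those that the
$\lambda$-Lemma can produce. Becker's formula works with any number of parameters, see
Remark~\ref{RM_Loewner}, and one would like to know whether the $\lambda$-Lemma does too.

The general problem is to find the complex manifolds~$V$ that can take the place of~$\UD$. If $V$
is not simply connected, the moving points may become braided along a loop, so one has to assume
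that the monodromy is trivial; see~\cite{BJMS} and Sect.\,\ref{S_pre}. Over plane domains nothing
else is needed, as Chirka's method~\cite{Chirka} shows; see also~\cite{GardinerJiang}. The same
is asserted for all hyperbolic Riemann surfaces in~\cite{JiangMitra18,Shiga}. In higher
dimension, a motion over a ball always extends over the concentric ball of one third the
radius~\cite{BersRoyden,Mitra}. Non-extendible motions are known over Teichm\"uller
spaces~\cite{Earle,Hubbard,EarleKra} and over certain other specially constructed domains,
see~\cite{JiangMitra07,DFM}. We know of no earlier answer for the Euclidean ball or the bidisk.

We solve the problem for smoothly bounded parameter spaces. \emph{If $V$ is a bordered Riemann
surface or a bounded domain in~$\C^n$ with $C^2$ boundary, then the Extended $\lambda$-Lemma
holds over~$V$ exactly when $V$ is biholomorphic to a plane domain}; see Theorem~\ref{TH_main}.
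Over the ball, and over every such domain with $n\ge2$, it fails even for families of conformal
mappings, see Theorems~\ref{TH_ball} and~\ref{TH_smooth}. The example is a composition of two of
the extremal functions considered in~\cite[\S5]{GP}. Theorem~\ref{TH_bidisk} gives a
counterexample over the bidisk. Theorem~\ref{TH_surfaces} gives one over each bordered surface of
positive genus, and so shows that the assertion of~\cite{JiangMitra18,Shiga} is incorrect for
these surfaces.

All the examples start from the well-known rigidity of the motion $z+\lambda/z$, $|z|\ge1$. Any
further point has to stay in an ellipse, which flattens to a segment as $|\lambda|\to1$. The
reflection principle then leaves very few possibilities for the trajectory of that point.

Definitions and a compactness lemma are collected in Sect.\,\ref{S_pre}. The ball, the bidisk and
Riemann surfaces are treated in Sect.\,\ref{S_ball}, \ref{S_bidisk} and~\ref{S_surf},
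respectively, and Sect.\,\ref{S_cor} draws the conclusions. Sect.\,\ref{S_real} contains an
auxiliary construction of meromorphic functions, which is the only place where the genus enters.

\section{Preliminaries}\label{S_pre}
We write $\UH:=\{z\colon\Im z>0\}$, and $\B^n$ denotes the Euclidean unit ball of~$\C^n$. The
letter $V$ always stands for a connected complex manifold with a base point~$v_0$. A
quasiconformal map~$F$ is called \textsl{$k$-q.c.} if its Beltrami coefficient
$\mu_F:=\bar\partial F/\partial F$ satisfies $|\mu_F|\le k$ a.e.

\begin{definition}
A \textsl{holomorphic motion} of a set $E\subset\C$ over~$V$ is a family $(\phi_v)_{v\in V}$ of
injections $\phi_v\colon E\to\C$ such that $v\mapsto\phi_v(z)$ is holomorphic for each~$z\in E$.
It is \textsl{extendible} if there is a holomorphic motion $(\Phi_v)$ of~$\C$ over~$V$ with
$\Phi_{v_0}=\id$ and $\Phi_v\circ\phi_{v_0}=\phi_v$ for all~$v\in V$.
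\end{definition}
The customary normalization $\phi_{v_0}=\id$ is obtained by replacing $E$ with $\phi_{v_0}(E)$.
Motions in the sphere~$\CE$ of sets with at least three points reduce to our setting by M\"obius
maps depending holomorphically on~$v$.

\begin{result}[\cite{MSS,BersRoyden,Slodkowski}; see {\cite[Theorem~12.3.2]{AIM}}]\label{TH_Slod}
Every holomorphic motion over~$\UD$ is extendible. If $(\Phi_\lambda)$ is a holomorphic motion
of~$\C$ over~$\UD$ with $\Phi_0=\id$, then $\Phi_\lambda$ is a $|\lambda|$-q.c. automorphism
of~$\C$.
\end{result}

Let $(\Phi_v)$ be a holomorphic motion of~$\C$ over~$V$ with $\Phi_{v_0}=\id$. Joining $v$
to~$v_0$ by a chain of holomorphic disks, we see that each $\Phi_v$ is a q.c.-automorphism
of~$\C$. In particular, extendibility does not depend on the base point. Put
$\mu_v:=\mu_{\Phi_v}$. If $\psi\colon\UD\to V$ is holomorphic, $v=\psi(0)$ and $v'=\psi(\rho)$,
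then Theorem~\ref{TH_Slod} applied to $\Phi_{\psi(\lambda)}\circ\Phi_v^{-1}$ gives
\begin{equation}\label{EQ_Pick}
\left|\frac{\mu_{v'}-\mu_v}{1-\overline{\mu_v}\,\mu_{v'}}\right|\le|\rho|\qquad\text{a.e. in~$\C$.}
\end{equation}

For $m\ge3$, let $\mathcal C_m$ be the space of $(m-2)$-tuples of distinct points of
$\C\setminus\{0,1\}$. A holomorphic motion and distinct points $z_1,\dots,z_m\in E$ define a map
\begin{equation}\label{EQ_conf}
V\ni v\mapsto\left(\frac{\phi_v(z_j)-\phi_v(z_1)}{\phi_v(z_2)-\phi_v(z_1)}\right)_{j=3}^m\in\mathcal C_m .
\end{equation}
\begin{definition}
The motion has \textsl{trivial monodromy} if all the maps~\eqref{EQ_conf} take loops to
null-homotopic loops. We say that $V$ has the \textsl{extension property} if every holomorphic
motion over~$V$ with trivial monodromy is extendible.
\end{definition}
\begin{remark}
The monodromy is trivial whenever the maps~\eqref{EQ_conf} factor continuously through a simply
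connected space. This is the case for every extendible motion. Indeed, $v\mapsto\mu_v$ is a
continuous map into the unit ball of~$L^\infty(\C)$ by~\eqref{EQ_Pick}, and normalized solutions
of the Beltrami equation depend continuously on the coefficient.
\end{remark}

\begin{lemma}\label{LM_compact}
A holomorphic motion of~$E$ over~$V$ is extendible if its restriction to every finite set
$E'\subset E$ is extendible over every domain $V'\Subset V$.
\end{lemma}
\begin{proof}
We may assume that $E$ has at least two points, that $\phi_{v_0}=\id$ and, after an affine
normalization, that $0,1\in E$ are fixed by every~$\phi_v$. The pairs $\iota=(E',V')$ with
$0,1\in E'$ and $v_0\in V'$ form a directed set. Choose extensions $(\Phi^\iota_v)$ and an
ultrafilter containing all tails of this directed set. For $z\ne0,1$, the functions
$v\mapsto\Phi^\iota_v(z)$ omit $0$ and~$1$ and equal~$z$ at~$v_0$. By Montel's theorem they
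converge along the ultrafilter, locally uniformly in~$V$, to a holomorphic function
$v\mapsto\Phi_v(z)$. The maps $\Phi_v$ agree with $\phi_v$ on~$E$, and they are injective by
Hurwitz's theorem.
\end{proof}

\section{Conformal mappings depending on two complex parameters}\label{S_ball}
For $a\in\UD$ and $|z|>1$ put $\kappa_a(z):=z(1+az^{-8})^{1/4}$.

\begin{theorem}\label{TH_ball}
For every $v=(v_1,v_2)\in\B^2$ the function
\begin{equation}\label{EQ_family}
f_v(z):=\kappa_{v_2^2}(z)+\frac{v_1}{\kappa_{v_2^2}(z)}
\end{equation}
is univalent in $\{z\colon|z|>1\}$. The holomorphic motion $(f_v)$ over~$\B^2$ is not extendible.
\end{theorem}

\begin{remark}
The functions $1/f_v(1/z)$ belong to the class~$\mathcal S$ of normalized univalent functions
in~$\UD$. They are the compositions $h_{2,v_1}\circ h_{8,v_2^2}$, where
$h_{n,a}(z):=z/(1+az^n)^{2/n}$ are the functions discussed in~\cite[\S5]{GP}. By
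Theorem~\ref{TH_Slod}, q.c.-extensions to~$\CE$ can be chosen holomorphically along every
holomorphic disk in~$\B^2$. Theorem~\ref{TH_ball} says that no such choice exists on the whole
ball.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{TH_ball}]
Since $z\kappa_a'/\kappa_a=(1-az^{-8})/(1+az^{-8})$ has positive real part, $\kappa_a$ is starlike
and hence univalent. For $a=v_2^2$ we have
$$|\kappa_a(z)|>(1-|v_2|^2)^{1/4}>|v_1|^{1/2}.$$
As $w+v_1/w$ is injective in $|w|>|v_1|^{1/2}$, the function $f_v$ is univalent.

Suppose that $(\Phi_v)$ is an extension, with base point~$0$. We first determine it for
$v=(\lambda,0)$, where $f_v(z)=z+\lambda/z$. Fix $z\in\UD$ and write
$W(\lambda):=\Phi_{(\lambda,0)}(z)=\sum c_n\lambda^n$. This point is omitted by
$f_{(\lambda,0)}$, so $W(\lambda)=\xi+\lambda\bar\xi$ for some $\xi=\xi(\lambda)$ with
$|\xi|\le1$. Consequently,
$$\big|W(\lambda)-\lambda\overline{W(\lambda)}\big|=|\xi|(1-|\lambda|^2)\le1-|\lambda|^2.$$
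Taking Fourier coefficients on $|\lambda|=r$ and letting $r\to1$, we get $c_1=\overline{c_0}$ and
$c_n=0$ for $n\ge2$. Since $c_0=z$, it follows that $\Phi_{(\lambda,0)}(z)=z+\lambda\bar z$. Thus
$\mu_{(\lambda,0)}=\lambda$ in~$\UD$.

Now fix $t\in(0,1)$ and put $\mu:=\mu_{(0,t)}$. The complex line through $(0,t)$ and
$(\lambda,0)$ meets $\B^2$ in a disk, and the pseudo-hyperbolic distance~$\rho$ between the two
points in this disk satisfies $1-\rho^2=(1-t^2)(1-|\lambda|^2)$. Hence \eqref{EQ_Pick} gives
$$\frac{|1-\bar\lambda\mu|^2}{1-|\mu|^2}\le\frac1{1-t^2}\qquad\text{a.e. in~$\UD$.}$$
Letting $\lambda$ run over a countable dense subset of~$\UD$, we obtain
\begin{equation}\label{EQ_upper}
\frac{1+k}{1-k}\le\frac1{1-t^2},\qquad\text{where } k:=\|\mu\|_{L^\infty(\UD)}.
\end{equation}

On the other hand, $\Phi_{(0,t)}$ extends $\kappa_{t^2}$, and the classical argument with
Dirichlet's principle shows that $k\ge t^2$. Indeed, the fourth power $G:=(\Phi_{(0,t)})^4$ agrees
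on~$\partial\UD$ with $H(z):=z^4+t^2\bar z^4$, so $G_0:=G-H\in W^{1,2}_0(\UD)$. Integration by
parts shows that in $L^2(\UD)$ we have $\partial G_0\perp\partial H$,
$\bar\partial G_0\perp\bar\partial H$ and $\|\partial G_0\|=\|\bar\partial G_0\|$. Therefore
$$
k^2\|\partial G\|^2\ge\|\bar\partial G\|^2=t^4\|\partial H\|^2+\|\partial G_0\|^2\ge t^4\|\partial G\|^2 .
$$
The inequality $k\ge t^2$ contradicts~\eqref{EQ_upper}.
\end{proof}

To pass to other domains we use the following result on the squeezing function.

\begin{result}[Kim and Zhang~\cite{KimZhang}; see also~\cite{DGZ}]\label{TH_squeeze}
Let $V\subset\C^n$ be a bounded domain, and let $\partial V$ be of class~$C^2$ near a point~$a$.
Suppose that $V$ lies in a Euclidean ball whose boundary passes through~$a$. Then for every $r<1$
there is an injective holomorphic map $\psi\colon V\to\B^n$ with $\psi(V)\supset r\B^n$.
\end{result}

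\begin{theorem}\label{TH_smooth}
Let $n\ge2$ and let $V\subset\C^n$ be a bounded domain with $C^2$ boundary. Then there is a
holomorphic motion of $\{z\colon|z|>1\}$ over~$V$ by conformal mappings that has trivial
monodromy and is not extendible.
\end{theorem}
\begin{proof}
By Theorem~\ref{TH_ball} and Lemma~\ref{LM_compact}, there is $r<1$ such that the
motion~\eqref{EQ_family} is not extendible over~$r\B^2$. Apply Theorem~\ref{TH_squeeze} with
this~$r$, taking for $a$ a point of~$\partial V$ farthest from the origin. The motion
$f_{(\psi_1(v),\psi_2(v))}$, $v\in V$, has trivial monodromy, because it is pulled back
from~$\B^2$. An extension of it would restrict, on $\psi^{-1}(r\B^2\times\{0\})$, to an extension
of~\eqref{EQ_family} over~$r\B^2$.
\end{proof}

\section{Holomorphic motions over the bidisk}\label{S_bidisk}
The remaining examples are motions of the set
$$E_0:=\{z\colon|z|\ge1\}\cup\{0,\tfrac12\}.$$
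Let $s_1,s_2,u$ be holomorphic functions on~$V$ with $\Im(\overline{s_1}s_2)>0$. Then
$u=\xi_1s_1+\xi_2s_2$ with uniquely determined real functions $\xi_1,\xi_2$. We call the triple
$(s_1,s_2,u)$ \textsl{admissible} if $0<\xi_1^2+\xi_2^2<1$ on~$V$. In this case put
$\alpha:=(s_1-is_2)/2$, $\beta:=(s_1+is_2)/2$ and
\begin{equation}\label{EQ_motion}
\phi_v(z):=\alpha(v)z+\frac{\beta(v)}{z}\quad\text{for }|z|\ge1,\qquad
\phi_v(0):=0,\qquad \phi_v(\tfrac12):=u(v).
\end{equation}
Since $|\alpha|^2-|\beta|^2=\Im(\overline{s_1}s_2)>0$, the map $\phi_v$ takes $\{|z|\ge1\}$
bijectively onto the complement of the ellipse
$$\mathcal E_v:=\{t_1s_1(v)+t_2s_2(v)\colon t_1,t_2\in\R,\ t_1^2+t_2^2<1\}.$$
The points $0$ and $u(v)$ are distinct and lie in~$\mathcal E_v$. Thus \eqref{EQ_motion} is a
holomorphic motion of~$E_0$. We will take $V=\UH^2$ as a model of the bidisk.

\begin{theorem}\label{TH_bidisk}
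For $(x,y)\in\UH^2$, let
$$s_1:=x(y^2-1)-y,\qquad s_2:=x^2(y^2-1)-2xy+\tfrac12,\qquad u:=\tfrac13 .$$
This triple is admissible, and the holomorphic motion~\eqref{EQ_motion} over~$\UH^2$ is not
extendible.
\end{theorem}

The following lemma will be used both here and in the next section.

\begin{lemma}\label{LM_trap}
Suppose that the motion~\eqref{EQ_motion} is extendible, and put $w_0:=u(v_0)$. Then there are
holomorphic functions $W_w$ on~$V$, indexed by the points $w$ of a neighbourhood of~$w_0$, such
that:
\begin{itemize}
\item[(i)] $W_{w_0}=u$, and no $W_w$ has a zero in~$V$;
\item[(ii)] $|W_w|\le|s_1|+|s_2|$ and $|\Im W_w|\le|\Im s_1|+|\Im s_2|$;
\item[(iii)] for each $v\in V$, the map $w\mapsto W_w(v)$ is continuous and open.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(\Phi_v)$ be an extension. Each $\Phi_v$ is a homeomorphism of~$\C$ that fixes~$0$ and maps
$\C\setminus\mathcal E_{v_0}$ onto $\C\setminus\mathcal E_v$. Hence it maps
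$\mathcal E_{v_0}\setminus\{0\}$ onto $\mathcal E_v\setminus\{0\}$, and we can take
$W_w(v):=\Phi_v(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_bidisk}]
\emph{Step 1: admissibility.} Put $A_\pm:=x(y\mp1)-1$. Direct multiplication gives
\begin{equation}\label{EQ_factor}
s_2+\tfrac12=A_+A_-,\qquad s_1\mp1=(y\pm1)A_\pm,\qquad s_2-\tfrac12=x(s_1-y).
\end{equation}
From these identities we find
$$
\frac{s_2+\frac12}{s_1\mp1}=x-\frac1{y\pm1},\qquad
\frac{2s_1}{s_2-\frac12}=\frac1x+\Big(x-\frac1{y-1}-\frac1{y+1}\Big)^{-1}.
$$
None of the factors in~\eqref{EQ_factor} vanishes in~$\UH^2$. The first two quotients have
positive imaginary part there, and the last one has negative imaginary part. Put
$J:=\Im(\overline{s_1}s_2)$. For real $c_1,c_2$,
$$\Im\big(\overline{(s_1+c_1)}\,(s_2+c_2)\big)=J+c_1\Im s_2-c_2\Im s_1,$$
and we have just shown that this is positive for $(c_1,c_2)=(\pm1,\frac12)$ and $(0,-\frac12)$.
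Hence $J>0$, $|\Im s_1|<2J$ and $|\Im s_2|<2J$. The identity $s_1\Im s_2-s_2\Im s_1=J$ shows that
$\xi_1=\Im s_2/(3J)$ and $\xi_2=-\Im s_1/(3J)$. Thus $0<\xi_1^2+\xi_2^2<8/9$.

\smallskip
\emph{Step 2: reflection.} Suppose that the motion is extendible, and let $W$ be one of the
functions given by Lemma~\ref{LM_trap}. Let $a\in\R^2$ and $e\in(0,+\infty)^2$. By~(ii), the
reflection principle and Liouville's theorem, $\UH\ni t\mapsto W(a+te)$ is a real polynomial of
degree at most~$4$. So the directional derivative $\partial_e^5W$ vanishes on $\R^2+ie$, and hence
identically. Since $e$ ranges over an open set, all partial derivatives of~$W$ of order five
vanish. Therefore $W$ is a real polynomial of degree at most~$4$, and $|W|\le|s_1|+|s_2|$ holds
on~$\R^2$ by continuity.

Consider the three real curves
$$
y=\pm1+\frac1x\quad(x\to+\infty),\qquad\qquad x=\frac{y}{y^2-1}\quad(y\to+\infty).
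$$
We have $A_\pm=0$ on the first two, and $s_1=0$ on the third. By~\eqref{EQ_factor}, $s_1$ and
$s_2$ are bounded along all three. Hence $W$ belongs to the space~$\mathcal P$ of real polynomials
of degree at most~$4$ that are bounded along these curves.

Every $h\in\mathcal P$ of degree at most~$2$ is constant. Indeed, write $h=\sum c_{jl}x^jy^l$. The
first two curves give $c_{20}=0$ and $c_{10}\pm c_{11}=0$, so $h$ depends only on~$y$. The third
curve then shows that $h$ is constant.

\smallskip
\emph{Step 3: the constants are isolated.} Let $\mathcal P_0:=\{h\in\mathcal P\colon h(0,0)=0\}$,
and denote by $h_j$ the homogeneous part of~$h$ of degree~$j$. By Step~2,
$$\|h\|:=\max_{e\in[1,2]^2}\big(|h_3(e)|+|h_4(e)|\big)$$
is a norm on the finite-dimensional space~$\mathcal P_0$. Suppose that $h\in\mathcal P_0$,
$\|h\|\le1$, and $1+h$ has no zeros in~$\UH^2$. For $e\in[1,2]^2$, the real polynomial
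$t\mapsto1+h(te)$ has no zeros in~$\UH$. So it equals $\prod_{j=1}^4(1+r_jt)$ with real~$r_j$, and
$$\sum r_j^2=h_1(e)^2-2h_2(e)\le C\|h\|$$
with an absolute constant~$C$. As $h_3(e)$ and $h_4(e)$ are the third and fourth elementary
symmetric functions of the~$r_j$, we get $\|h\|\le C'\|h\|^{3/2}$. Thus $h=0$ if $\|h\|$ is small
enough.

As $w\to w_0$, the polynomials $W_w$ tend to~$\frac13$ pointwise in~$\UH^2$, and hence
in~$\mathcal P$. Applying the above to $h:=W_w/W_w(0,0)-1$, we see that $W_w$ is a real constant
for all $w$ near~$w_0$. This contradicts Lemma~\ref{LM_trap}\,(iii).
\end{proof}

\section{Characterization of bordered surfaces with the extension property}\label{S_surf}
By a \textsl{bordered surface} we mean the interior~$R$ of a compact connected Riemann surface
with non-empty boundary~$\Gamma$.

\begin{theorem}\label{TH_surfaces}
A bordered surface has the extension property if and only if it has genus zero. Over every
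bordered surface of positive genus there is a non-extendible holomorphic motion of~$E_0$ with
trivial monodromy.
\end{theorem}

A surface of genus zero is conformally equivalent to a plane domain, and for these the result is
known. Since Theorem~\ref{TH_surfaces} conflicts with the more general statements
in~\cite{JiangMitra18,Shiga}, we recall the short proof, which is Chirka's.

\begin{result}[cf.~\cite{Chirka,GardinerJiang}]\label{TH_planar}
Every domain $V\subset\C$ has the extension property.
\end{result}
\begin{proof}
By Lemma~\ref{LM_compact}, it suffices to extend a motion of a finite set $\{z_1,\dots,z_m\}$
over a domain $V'\Subset V$ bounded by finitely many disjoint smooth Jordan curves. We may assume
that $m\ge3$, $\phi_v(z_1)=0$ and $\phi_v(z_2)=1$. After a M\"obius change of the parameter, we
may also assume that $v_0=\infty\in V'$.

The components of $\CE\setminus\overline{V'}$ are Jordan domains. As the monodromy is trivial, the
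map~\eqref{EQ_conf} extends from~$\overline{V'}$ to a smooth map $\CE\to\mathcal C_m$. This gives
smooth functions $g_1,\dots,g_m\colon\CE\to\C$ with $g_j(v)=\phi_v(z_j)$ in~$V'$ and
$|g_j-g_l|>\delta>0$ for $j\ne l$. Take a smooth function~$\chi$ supported in $\delta\UD$ with
$\chi(0)=1$, and put
$$\Psi(v,w):=\sum_j\chi\big(w-g_j(v)\big)\,\bar\partial g_j(v).$$
This function is bounded, is Lipschitz in~$w$, and vanishes for $v\in V'$. Let $T$ denote the
Cauchy transform. By Schauder's theorem, for each $w\in\C$ there is a continuous function $F_w$
on~$\CE$ with $F_w=w+T\,\Psi(\cdot,F_w)$. It solves $\bar\partial F=\Psi(\cdot,F)$ and equals $w$
at~$\infty$. Each $g_j$ solves the same equation.

For two solutions $F,G$ we have $\bar\partial(F-G)=b\,(F-G)$, where $b$ is bounded and compactly
supported. So $F-G=\big(F(\infty)-G(\infty)\big)e^{Tb}$ by Liouville's theorem. Hence
$\Phi_v(w):=F_w(v)$, $v\in V'$, is a holomorphic motion of~$\C$ extending the given one.
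\end{proof}

Let $\widehat R$ be the Schottky double of~$R$, and let $v\mapsto v^*$ be its antiholomorphic
involution, whose fixed set is~$\Gamma$. We orient $\Gamma$ as the boundary of~$R$. A meromorphic
function or differential on~$\widehat R$ is called \textsl{real} if it is real along~$\Gamma$. A
point $x\in\Gamma$ is a \textsl{peak} of a real differential $\eta\not\equiv0$, holomorphic
near~$\Gamma$, if a local primitive of~$\eta$ on~$\Gamma$ has a local maximum at~$x$. The
following lemma is proved in Sect.\,\ref{S_real}.

\begin{lemma}\label{LM_real}
Let $R$ have positive genus. Then there are a point $q\in R$, real meromorphic functions
$\tau,u$ and a real meromorphic differential~$\eta$ on~$\widehat R$ such that:
\begin{itemize}
\item[(i)] $\tau$ maps $R$ into~$\UH$, and $u$ has a holomorphic logarithm in~$R$;
\item[(ii)] $\tau$ and $u$ have the same poles, all of them simple;
\item[(iii)] the only poles of~$\eta$ are simple poles at $q$ and~$q^*$, with residues
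$\frac1{2\pi i}$ and $-\frac1{2\pi i}$, respectively;
\item[(iv)] every zero of~$u$ is a peak of~$\eta$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{TH_surfaces}]
In view of Theorem~\ref{TH_planar}, we may assume that $R$ has positive genus. Take
$q,\tau,u,\eta$ from Lemma~\ref{LM_real}, and put $s_1:=1$, $s_2:=\tau$.

\smallskip
\emph{Step 1: admissibility.} In the representation $u=\xi_1+\xi_2\tau$ we have
$\xi_2=\Im u/\Im\tau$. Near a point of~$\Gamma$ that is not a pole, $\tau$ is a local coordinate,
because $\Im\tau>0$ in~$R$. In this coordinate $u$ has real Taylor coefficients. Hence $\xi_2$,
and with it $\xi_1$, is bounded near that point. Near a pole, the same argument applies to
$u/\tau=\xi_2-\xi_1\cdot(-1/\tau)$, with the coordinate~$-1/\tau$. So $\xi_1$ and~$\xi_2$ are
bounded in~$R$. Multiplying $u$ by a small positive number, we make the triple $(1,\tau,u)$
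admissible.

\smallskip
\emph{Step 2: monodromy.} With $\xi:=\xi_1+i\xi_2$ we have $u=\alpha\xi+\beta\bar\xi$. Both
$\alpha=(1-i\tau)/2$ and $u/(\alpha\xi)$ have positive real part, and $u$ has a logarithm in~$R$.
Hence $\xi=e^\ell$ for a continuous function $\ell$ on~$R$ with $\Re\ell<0$. The
injection~\eqref{EQ_motion} depends on~$v$ only through the pair $(\tau,\ell)$, and the same
formula defines an injection for every pair in the convex set $\UH\times\{\Re\ell<0\}$. Therefore
the monodromy is trivial.

\smallskip
\emph{Step 3: non-extendibility.} Suppose that the motion is extendible, and let $W_w$ be as in
Lemma~\ref{LM_trap}. We have $|\Im W_w|\le\Im\tau$ and $|W_w|\le1+|\tau|$. By reflection, $W_w$ is
a real meromorphic function on~$\widehat R$ whose poles are simple and lie among those of~$\tau$.
Therefore $h_w:=W_w/u$ belongs to the finite-dimensional space of meromorphic functions whose
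polar divisor is bounded by the zero divisor of~$u$. It has no zeros in~$R$, so by symmetry all
its zeros lie on~$\Gamma$.

Let $x_j$ be the zeros of~$u$. Choose small discs $U_j\ni x_j$, symmetric with respect
to~$\Gamma$, whose closures are disjoint and do not contain $q$ or~$q^*$. Let $F_j$ be the
primitive of~$\eta$ in~$U_j$ with $F_j(x_j)=0$. By Lemma~\ref{LM_real}\,(iv) we may assume that
$F_j\le0$ on $\Gamma\cap U_j$.

As $w\to w_0$, the functions $h_w$ tend to~$1$ pointwise in~$R$, and hence uniformly outside
$\bigcup U_j$. So for $w$ near~$w_0$ the principal branch of $\log h_w$ is holomorphic there.
Apply the residue theorem to $(\log h_w)\,\eta$ on $\widehat R\setminus\bigcup U_j$ and integrate
by parts. Since $h_w(q^*)=\overline{h_w(q)}$, we obtain
\begin{align*}
\frac1\pi\arg h_w(q)&=-\sum_j\frac1{2\pi i}\oint_{\partial U_j}(\log h_w)\,\eta
=\sum_j\frac1{2\pi i}\oint_{\partial U_j}F_j\,\frac{\di h_w}{h_w}\\
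&=\sum_j\ \sum_{y\in U_j,\ h_w(y)=0}F_j(y)\ \le\ 0,
\end{align*}
where zeros are counted with multiplicity. The pole at~$x_j$ contributes nothing, because
$F_j(x_j)=0$. Thus $\arg\big(W_w(q)/W_{w_0}(q)\big)\le0$ for all $w$ near~$w_0$. This contradicts
Lemma~\ref{LM_trap}\,(iii).
\end{proof}

\begin{remark}
The motion just constructed is topologically trivial in the strongest sense: it extends to a
continuous family of q.c.-automorphisms of~$\C$. In~$\UD$ one can take
$\alpha\Theta+\beta\overline\Theta$, where
$$\Theta(z):=z\exp\big((\ell+\log2)\min\{1,-\log_2|z|\}\big).$$
So the conclusion does not depend on the way in which monodromy is defined.
\end{remark}

\section{Conclusions and remarks}\label{S_cor}
\begin{theorem}\label{TH_main}
Let $V$ be a bordered surface, a bounded domain in~$\C^n$ with $C^2$ boundary, or a bounded
symmetric domain. The following are equivalent:
\begin{itemize}
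\item[(a)] every holomorphic motion over~$V$ with trivial monodromy is extendible;
\item[(b)] every holomorphic motion of a finite set over~$V$ with trivial monodromy is
extendible;
\item[(c)] $V$ is biholomorphic to a domain in~$\C$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemma~\ref{LM_compact} shows that (a) and (b) are equivalent, and (c) implies~(a) by
Theorem~\ref{TH_planar}. Suppose that (c) fails. For the first two classes of manifolds, (a) fails
by Theorems~\ref{TH_surfaces} and~\ref{TH_smooth}.

A bounded symmetric domain of rank one is a ball, so it has already been treated. One of higher
rank is the unit ball of a normed space that contains $\C^2$ with the maximum norm. Extending the
two coordinate functionals by the Hahn--Banach theorem, we obtain a holomorphic retraction of~$V$
onto a bidisk. The pull-back of the motion of Theorem~\ref{TH_bidisk} under this retraction is
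not extendible.
\end{proof}

\begin{remark}
The last argument applies to any manifold that has $\B^2$ or $\UD^2$ as a holomorphic retract. We
do not know whether some bounded domain of dimension $n\ge2$, necessarily with non-smooth
boundary, has the extension property.
\end{remark}

\begin{remark}
The Schwarzian derivatives of the functions~\eqref{EQ_family} define a holomorphic map of~$\B^2$
into the universal Teichm\"uller space. This map has no holomorphic lift to the ball of Beltrami
coefficients, since the principal solutions of the corresponding Beltrami equations would extend
the motion. Earle~\cite{Earle} proved that the identity map of the universal Teichm\"uller space
has no such lift. Theorem~\ref{TH_ball} shows that a two-dimensional ball already detects the
obstruction.
\end{remark}

\begin{remark}\label{RM_Loewner}
Families that come from radial Loewner chains behave differently. Let the Herglotz functions
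$p_v(z,t)$ depend holomorphically on~$v\in V$, with $p_{v_0}\equiv1$. By the Schwarz Lemma they
satisfy Becker's condition, locally uniformly in~$v$. According to~\cite[Theorem~2]{GP}, the
Beltrami coefficient of Becker's extension at the point $e^t\zeta$, $|\zeta|=1$, equals
$$\zeta^2\,\frac{p_v(\zeta,t)-1}{p_v(\zeta,t)+1},$$
which is holomorphic in~$v$. So the functions in~$\mathcal S$ generated by the~$p_v$ form an
extendible motion, whatever $V$ is. By Theorem~\ref{TH_ball}, this is not true of arbitrary
holomorphic families in~$\mathcal S$.
\end{remark}

\section{A lemma concerning real meromorphic functions}\label{S_real}
It remains to prove Lemma~\ref{LM_real}. Let $R$ have genus~$\gamma$ and boundary components
$\Gamma_1,\dots,\Gamma_n$, so that $\widehat R$ has genus $g=2\gamma+n-1$. The real holomorphic
differentials on~$\widehat R$ form a real vector space~$\Omega$ of dimension~$g$. Fix a
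real-analytic length element $\di s$ on~$\Gamma$, and for $y\in\Gamma$ define
$e_y\in\Omega^*$ by $e_y(\omega):=(\omega/\di s)(y)$. The sign of a real differential at a point
of~$\Gamma$ means the sign of its quotient by~$\di s$. Let $P(q,y)$ be the Poisson kernel of~$R$
with respect to~$\di s$.

We use three classical facts. They belong to the apparatus with which Ahlfors~\cite{Ahlfors}
constructed proper maps of~$R$ onto a disk.
\begin{itemize}
\item[P1.] For $q\in R$, the harmonic measure $P(q,\cdot)\,\di s$ is the restriction to~$\Gamma$
of a real meromorphic differential~$\eta_q$ with poles as in Lemma~\ref{LM_real}\,(iii). Namely,
$\eta_q=\frac i\pi\partial G(\cdot,q)$ in~$R$, where $G$ is the Green function.
\item[P2.] As $q\to y\in\Gamma$ along the normal, $P(q,y)\to+\infty$, while $P(q,y')\to0$ for
$y'\ne y$.
\item[P3.] The conjugate period of $P(\cdot,y)$ along a cycle in~$R$ equals $e_y(\omega)$, where
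$\omega\in\Omega$ depends only on the cycle. Hence, if $m$ is a real measure on~$\Gamma$ with
$\int e_y\,\di m(y)=0$, then $\int P(\cdot,y)\,\di m(y)$ is the imaginary part of a holomorphic
function in~$R$.
\end{itemize}
We say that a set \textsl{positively spans}~$\Omega^*$ if every vector is a non-negative linear
combination of its elements. Equivalently, each non-zero $\omega\in\Omega$ is positive on some
element of the set. By compactness of the unit sphere of~$\Omega$, such a set has a finite subset
with the same property. For finite sets the property is stable under small perturbations.

\begin{proof}[Proof of Lemma~\ref{LM_real}]
\emph{Step 1: the differential~$\eta$.} By Cauchy's theorem, $\int_\Gamma\omega=0$ for all
$\omega\in\Omega$. So the equations $\int_{\Gamma_i}\omega=0$, $i=1,\dots,n$, impose at most $n-1$
conditions. As $\gamma\ge1$, we have $g>n-1$, and these equations have a non-zero solution. Its
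primitive on each~$\Gamma_i$ is single-valued, so it has a peak on each~$\Gamma_i$.

A non-zero $\omega\in\Omega$ has at most $2g-2$ peaks, since they are zeros of~$\omega$. Among the
non-zero $\omega\in\Omega$ that have a peak on every~$\Gamma_i$, choose $\omega_0$ with the
largest number of peaks, say~$r$. Enclose these peaks in small disjoint closed arcs, with
$\omega_0$ positive at the initial point and negative at the terminal point of each arc. Take one
more closed arc, disjoint from the others, on which $\omega_0$ is negative. By~P2, if $q$ is close
to the initial point of this last arc and lies on the normal, then
$$\eta:=\omega_0+\eta_q$$
is positive at the initial points and negative at the terminal points of all $r+1$ arcs. Hence
$\eta$ has $r+1$ distinct peaks $x_0,\dots,x_r$, at least one on each~$\Gamma_i$. It
satisfies~(iii) by~P1. By the maximality of~$r$,
\begin{equation}\label{EQ_nopeak}
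\text{no non-zero $\omega\in\Omega$ has a peak at each of the points $x_0,\dots,x_r$.}
\end{equation}

\emph{Step 2: a semigroup.} Since $\int_\Gamma\omega=0$, each non-zero $\omega\in\Omega$ is
positive on some arc. So there is a finite set $Y_0\subset\Gamma\setminus\{x_0,\dots,x_r\}$ such
that $\{e_y\colon y\in Y_0\}$ positively spans~$\Omega^*$. Choose small open arcs $J_j\ni x_j$
whose closures are pairwise disjoint and do not meet~$Y_0$. For $y\in J_j$ define
$I_y\in\Omega^*$ by $I_y(\omega):=\int_{x_j}^y\omega$, integrating within~$J_j$. Let $\Sigma$ be
the set of all finite sums of the vectors~$I_y$, $y\in\bigcup J_j$, repetitions being allowed. We
claim that $\Sigma=\Omega^*$.

By~\eqref{EQ_nopeak}, the vectors $I_y$ positively span~$\Omega^*$, and hence so do finitely many
of them. Rounding the coefficients to integers, we see that every vector lies within some fixed
distance~$C$ of~$\Sigma$. Furthermore, no non-zero $\omega\in\Omega$ vanishes on~$J_0$, so there
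are $y_1,\dots,y_g\in J_0$ for which $e_{y_1},\dots,e_{y_g}$ is a basis of~$\Omega^*$. By the
inverse function theorem, the sums $I_{y_1'}+\dots+I_{y_g'}$ with $y_l'$ near~$y_l$ cover an open
ball. Adding this ball to itself repeatedly, we find in~$\Sigma$ a ball~$B$ of radius greater
than~$C$. Then $\Sigma\supset\Sigma+B=\Omega^*$, as claimed.

\smallskip
\emph{Step 3: the poles.} For each $y\in Y_0$ choose a path $c_y$ in~$\Gamma$ from one of the
points~$x_j$ to~$y$. This is possible because every $\Gamma_i$ contains some~$x_j$. By Step~2
there is a finite list $Y_1$ of points $y\in\bigcup J_j$ such that
\begin{equation}\label{EQ_Abel}
\sum_{y\in Y_0}\int_{c_y}\omega+\sum_{y\in Y_1}\int_{c_y}\omega=0\qquad\text{for all }\omega\in\Omega,
\end{equation}
where for $y\in J_j$ the path $c_y$ goes from $x_j$ to~$y$ within~$J_j$. Move the points of~$Y_1$
slightly, so that they become distinct from each other and from the~$x_j$. The derivative of
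$\omega\mapsto\int_{c_y}\omega$ with respect to the endpoint~$y$ is~$e_y$, and the vectors~$e_y$,
$y\in Y_0$, span~$\Omega^*$. So we can restore~\eqref{EQ_Abel} by moving the points of~$Y_0$
slightly. Now $Y:=Y_0\cup Y_1$ consists of distinct points, contains no~$x_j$, and
$\{e_y\colon y\in Y\}$ positively spans~$\Omega^*$.

\smallskip
\emph{Step 4: the functions $\tau$ and~$u$.} The vector $-\sum_{y\in Y}e_y$ is a non-negative
combination of the~$e_y$, $y\in Y$. Hence $\sum_{y\in Y}a_ye_y=0$ for some numbers $a_y>0$. By~P3,
there is a holomorphic function $\tau$ in~$R$ with
$$\Im\tau=\sum_{y\in Y}a_yP(\cdot,y)>0.$$
By reflection, it extends to a real meromorphic function on~$\widehat R$ with a simple pole at
each point of~$Y$ and no other poles.

Let $N\colon\Gamma\to\mathbb Z$ be the multiplicity function of the chain $\sum_{y\in Y}c_y$. It is
a step function that jumps by $-1$ at each $y\in Y$ and by $m_j$ at~$x_j$, where $m_j\ge0$ is the
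number of paths starting at~$x_j$. Equation~\eqref{EQ_Abel} says that $\int_\Gamma N\omega=0$ for
all $\omega\in\Omega$. By~P3, there is a holomorphic function $L$ in~$R$ whose imaginary part is
the Poisson integral of~$-\pi N$. The function $u:=e^L$ is real on~$\Gamma$ away from the jumps
of~$N$, and so it extends by reflection.

Let $\zeta$ be a local coordinate centred at a point where $N$ jumps by~$m$, taking $R$ into~$\UH$
and $\Gamma$ into~$\R$. Then $L-m\log\zeta$ has bounded imaginary part, which is constant
on~$\Gamma$ near that point. So $L-m\log\zeta$ is holomorphic at $\zeta=0$. Consequently, $u$ is a
real meromorphic function on~$\widehat R$ with divisor $\sum_jm_jx_j-\sum_{y\in Y}y$. This proves
(i), (ii) and~(iv).
\end{proof}

\end{document}
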